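\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{dsfont}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[top=1.4in, bottom=1.4in, left=1.23in, right=1.23in]{geometry}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathds 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[The maximal inequality for cubes in $\mathbb Z^d$]
{An elementary proof of the dimension-free maximal inequality for cubes in $\mathbb Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Mirek, Szarek and Wr\'obel recently showed that the Hardy--Littlewood
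maximal function over cubes in $\mathbb Z^d$ is bounded on
$\ell^p(\mathbb Z^d)$, uniformly in $d$, for every $p>1$. We give a
short proof which uses only Plancherel's theorem, the Riesz--Thorin
theorem and Doob's inequality. A finite cosine expansion replaces
fractional integration and the interpolation of analytic families. A
telescoping sum replaces Littlewood--Paley theory and the
almost-orthogonality principle. The proof also gives a dimension-free
endpoint estimate for indicator functions.
\end{abstract}

\maketitle

\section{Introduction}

Given an integer $N\ge0$, put $Q_N:=\{-N,\dots,N\}^d$. The averages of
$f:\Z^d\to\C$ over these cubes, and their maximal function, are
\[
\M_Nf(x):=\frac1{|Q_N|}\sum_{y\in Q_N}f(x-y),
\qquad
\M_*f(x):=\sup_{N\in\N}|\M_Nf(x)|.
\]
The purpose of this note is to give a simple and self-contained proof
of the following theorem of Mirek, Szarek and Wr\'obel \cite{MSW}.

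\begin{theorem}\label{thm:maximal}
Let $p\in(1,\infty]$. There is a constant $C_p$, depending on $p$
alone, such that
\begin{equation}\label{eq:main}
\|\M_*f\|_{\ell^p(\Z^d)}\le C_p\|f\|_{\ell^p(\Z^d)}
\end{equation}
for all $d\in\N$ and $f\in\ell^p(\Z^d)$.
\end{theorem}

Kosz, Mirek, Plewa and Wr\'obel \cite{KMPW} proved that the best
constants in the discrete problem are at least as large as those in the
continuous one. Hence Theorem~\ref{thm:maximal} contains Bourgain's
theorem \cite{Bcube} for cubes in $\R^d$, and Aldaz's theorem
\cite{Ald} rules out a dimension-free weak type $(1,1)$ bound.

The range $p>3/2$ is due to Bourgain, Mirek, Stein and Wr\'obel
\cite{BMSW}. The proof for all $p>1$ in \cite{MSW} has two parts.
First, $\M_{N+1}-\M_N$ is estimated by fractional integration and
Stein's interpolation theorem for analytic families. Second, the scales
are combined by means of the lacunary maximal inequality and the
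version of Carbery's almost-orthogonality principle \cite{Car} proved
in \cite{BMSW}. These in turn rest on the maximal and Littlewood--Paley
theory of symmetric diffusion semigroups.

We replace both parts by direct arguments, and no result of \cite{MSW}
or \cite{BMSW} is assumed. Our route goes through an estimate for the
level sets of $\M_*\one_E$.

\begin{theorem}\label{thm:level}
There is an absolute constant $C$ such that, for all $d\in\N$, all
finite sets $E\subset\Z^d$ and all $\lambda\in(0,1)$,
\begin{equation}\label{eq:level}
|\{\M_*\one_E>\lambda\}|\le C\lambda^{-1}\log^5(e/\lambda)\,|E|.
\end{equation}
\end{theorem}

Theorem~\ref{thm:maximal} follows in a few lines. The case $p=\infty$
is trivial, so let $p<\infty$ and $0\le f\in\ell^p(\Z^d)$. For $t>0$
the sets $E_k:=\{f>2^kt\}$ are finite, and
$f\le t+t\sum_{k\ge0}2^k\one_{E_k}$. Thus $\M_*f\le2t$ at every point
where $\M_*\one_{E_k}\le2^{-k}(k+2)^{-2}$ for all $k\ge0$. By
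\eqref{eq:level},
\[
|\{\M_*f>2t\}|\lesssim\sum_{k\ge0}2^k(k+2)^7\,|\{f>2^kt\}|.
\]
Integration against $pt^{p-1}dt$ gives
\[
2^{-p}\|\M_*f\|_p^p\lesssim\sum_{k\ge0}(k+2)^7\,2^{-k(p-1)}\|f\|_p^p,
\]
which is \eqref{eq:main}, with $C_p=O((p-1)^{-8})$ as $p\to1$.

Here is the idea behind Theorem~\ref{thm:level}. Let $P_n$ be the
Fej\'er mean at scale $3^n$, let $N$ be comparable to $3^n$, and let
$L$ be large. Up to errors which are exponentially small in $L$ in
$\ell^2(\Z^d)$, we have $\M_Nf\approx\M_NP_{n-L}f$ and
$\M_NP_{n+L}f\approx P_{n+L}f$. Since $\M_N$ is a positive operator, up
to the same errors
\[
\M_Nf\le2P_{n+L}f+\M_N(P_{n-L}f-2P_{n+L}f)_+ .
\]
The sequence $P_nf$ is an average of martingales, so Doob's inequality
handles the first term. The point of the factor $2$ is that, for
$f\ge0$, the functions $(P_{n-L}f-2P_{n+L}f)_+$ are $q$-th power
summable in $n$, even for $q$ close to $1$. In the second term we may
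therefore treat each scale separately and add up the results, with no
need for a square function.

\subsection{Notation and tools}
We write $\N:=\{1,2,\dots\}$, $v_+:=\max(v,0)$ and
$e(x):=e^{2\pi ix}$. The norm of $\ell^q(\Z^d)$ is $\|\cdot\|_q$, and
the operator norm on this space is $\|\cdot\|_{q\to q}$. The relation
$A\lesssim B$ means that $A\le CB$ with an \emph{absolute} constant
$C$. The Fourier transform is
$\widehat f(\xi):=\sum_xf(x)e(x\cdot\xi)$, where
$\xi\in[-\frac12,\frac12)^d$, and $|\xi|$ is the Euclidean norm. The
radii are grouped into the blocks
\[
I_n:=[3^n,3^{n+1})\cap\N,\qquad n\ge0.
\]
Besides Plancherel's theorem we use two classical facts, for
$1<q\le2$. The Riesz--Thorin theorem states that
$\|S\|_{q\to q}\le\|S\|_{1\to1}^{2/q-1}\|S\|_{2\to2}^{2-2/q}$ for a
linear operator $S$. Doob's inequality states that
$\|\max_n|\E_nf|\|_q\le\frac q{q-1}\|f\|_q$ if the $\E_n$ are the
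conditional expectations for finitely many nested partitions of $\Z^d$
into finite sets.

\section*{Acknowledgments}
The path of product measures joining $\M_N$ to $\M_{N+1}$ is the idea
of \cite{MSW}. Inequality \eqref{eq:ab} and
Proposition~\ref{prop:difference} also appear there, the latter without
the explicit dependence on $q$. The multiplier bounds \eqref{eq:m} are
from \cite{BMSW}, and the proof of Lemma~\ref{lem:error} follows
Bourgain's $L^2$ method \cite{B1}. The decay of the coefficients in
Section~\ref{sec:difference} is Bernstein's argument for Chebyshev
series; see \cite[Chapter~8]{Tre}. Writing Fej\'er means as averages of
conditional expectations is a known device; compare \cite{Bcube,Rota}.
So is balancing an $\ell^2$ gain against a logarithmic loss (see, for
example, \cite{KLM}), and the passage from sets to functions goes back
to Stein and Weiss \cite{SW}. The contributions of this note are the
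use of the cosine expansion for $\M_{N+1}-\M_N$ and the combination of
scales through \eqref{eq:jumps} and \eqref{eq:pointwise}.

\section{One-dimensional estimates}

Let $\mu_N$ and $\sigma_N$ be the uniform probability measures on
$\{-N,\dots,N\}$ and on $\{-N-1,N+1\}$. Their Fourier transforms are
\[
a_N(x):=\frac1{2N+1}\sum_{|k|\le N}e(kx)
=\frac{\sin((2N+1)\pi x)}{(2N+1)\sin(\pi x)},
\qquad
b_N(x):=\cos(2\pi(N+1)x).
\]

\begin{lemma}\label{lem:oned}
If $N\in\N$ and $|x|\le\frac12$, then
\begin{gather}
1-a_N(x)\le2\pi^2N^2x^2,\qquad a_N(x)^2\le(1+N^2x^2)^{-1},\label{eq:a}\\
|b_N(x)-a_N(x)|\le320\,(1-|a_N(x)|).\label{eq:ab}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from $1-\cos t\le t^2/2$. For the second, put
$K:=2N+1$. We may assume that $x>0$ and $Kx\notin\Z$, since $a_N$ is
even and the bound is clear when $Kx\in\Z$. Let $k:=\lceil Kx\rceil$
and $y:=x-k/K$, so that $1\le k<K$ and $0<|y|<1/K$. Then
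\[
|a_N(y)|=|a_N(x)|\frac{\sin(\pi x)}{|\sin(\pi y)|}
\ge\frac{2Kx}{\pi}|a_N(x)|\ge Nx|a_N(x)|.
\]
Plancherel's theorem on $\Z/K\Z$ gives
$\sum_{l=0}^{K-1}a_N(x-l/K)^2=1$. Keeping only the terms $l=0$ and
$l=k$, we get $(1+N^2x^2)a_N(x)^2\le1$.

Finally, $1-a_N(x)$ and $1-b_N(x)$ both lie between $0$ and
$80\min(1,N^2x^2)$, whereas \eqref{eq:a} shows that
$1-|a_N(x)|\ge\frac12(1-a_N(x)^2)\ge\frac14\min(1,N^2x^2)$. This gives
\eqref{eq:ab}.
\end{proof}

The multiplier of $\M_N$ is $m_N(\xi):=\prod_{j=1}^da_N(\xi_j)$. Since
$|1-m_N(\xi)|\le\sum_j(1-a_N(\xi_j))$ and
$\prod_j(1+N^2\xi_j^2)\ge1+N^2|\xi|^2$, the bounds \eqref{eq:a} imply
\begin{equation}\label{eq:m}
|1-m_N(\xi)|\lesssim\min(1,N|\xi|),
\qquad
|m_N(\xi)|\le\min\bigl(1,(N|\xi|)^{-1}\bigr).
\end{equation}

\section{Dimension-free estimates at a single scale}\label{sec:difference}

\begin{proposition}\label{prop:difference}
If $1<q\le2$ and $N\in\N$, then
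\[
\|\M_{N+1}-\M_N\|_{q\to q}\lesssim(q-1)^{-3}N^{-1}.
\]
\end{proposition}

\begin{proof}
For $z\in\C$ let $T_z$ be convolution with
$((1-z)\mu_N+z\sigma_N)^{\otimes d}$. This is a polynomial in $z$ of
degree at most $d$. It satisfies $T_0=\M_N$ and $T_\beta=\M_{N+1}$,
where $\beta:=\frac2{2N+3}<\frac12$. For $s\in[0,\frac12]$ the kernel
of $T_s$ is a probability measure, so $\|T_s\|_{1\to1}\le1$. If
$|z-s|\le\frac1{640}$ for some such $s$, then by \eqref{eq:ab}
\[
|(1-z)a_N+zb_N|\le(1-s)|a_N|+s+\tfrac12(1-|a_N|)\le1,
\]
and so $\|T_z\|_{2\to2}\le1$.

Now substitute $z(\theta):=\frac14(1-\cos\theta)$, which maps $\R$ onto
$[0,\frac12]$. We obtain a trigonometric polynomial
$T_{z(\theta)}=\sum_{|k|\le d}e^{ik\theta}S_k$, whose operator
coefficients are given, for any $y\in\R$, by
\[
S_k=\frac1{2\pi}\int_0^{2\pi}e^{-ik(\theta+iy)}\,T_{z(\theta+iy)}\,d\theta.
\]
The choice $y=0$ shows that $\|S_k\|_{1\to1}\le1$. Define $\delta>0$ by
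$\sinh\delta=\frac1{160}$. Since
$|z(\theta+iy)-z(\theta)|\le\frac14\sinh|y|$, the choice
$y=-\delta\operatorname{sgn}k$ shows that
$\|S_k\|_{2\to2}\le e^{-\delta|k|}$. As $2-2/q\ge q-1$, the
Riesz--Thorin theorem gives
\[
\|S_k\|_{q\to q}\le e^{-\delta(q-1)|k|}.
\]
Pick $\theta\in\R$ with $z(\theta)=\beta$. Because $z$ is even,
$\M_{N+1}-\M_N=\sum_{|k|\le d}(\cos k\theta-1)S_k$. Moreover,
$1-\cos k\theta\le k^2(1-\cos\theta)=4\beta k^2$. Hence
\[
\|\M_{N+1}-\M_N\|_{q\to q}
\le4\beta\sum_{k\in\Z}k^2e^{-\delta(q-1)|k|}
\lesssim(q-1)^{-3}N^{-1}.\qedhere
\]
\end{proof}

We pass from differences to maxima in the usual way. Let $1<q\le2$, and
let $(u_N)_{N\in I_n}$ be functions on $\Z^d$ with $\|u_N\|_q\le A$ and
$\|u_{N+1}-u_N\|_q\le3^{-n}B$. Pointwise,
\[
\max_{N\in I_n}|u_N|^q\le|u_{3^n}|^q
+q\sum_{N:\,N,N+1\in I_n}\bigl(|u_N|^{q-1}+|u_{N+1}|^{q-1}\bigr)|u_{N+1}-u_N|.
\]
The sum has fewer than $2\cdot3^n$ terms, so H\"older's inequality
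yields
\begin{equation}\label{eq:sobolev}
\big\|\max_{N\in I_n}|u_N|\big\|_q^q\le A^q+8A^{q-1}B.
\end{equation}
In particular, by Proposition~\ref{prop:difference}, for all $n\ge0$
and $g\in\ell^q(\Z^d)$,
\begin{equation}\label{eq:block}
\big\|\max_{N\in I_n}|\M_Ng|\big\|_q^q\lesssim(q-1)^{-3}\|g\|_q^q.
\end{equation}

\section{A martingale lemma}

For $n\ge0$ let $N_n:=(3^n-1)/2$, so that $Q_{N_n}$ has $3^n$ points on
each side. Define the Fej\'er means $P_n:=\M_{N_n}^2$ for $n\ge1$, and
let $P_n$ be the identity $I$ for $n\le0$.

\begin{lemma}\label{lem:martingale}
Let $1<q\le2$ and $L\in\N$, and let $f\ge0$ be finitely supported. Then
\begin{align}
\big\|\sup_{n\ge0}P_nf\big\|_q^q&\lesssim(q-1)^{-2}\|f\|_q^q,\label{eq:doob}\\
\sum_{n\ge0}\big\|(P_{n-L}f-2P_{n+L}f)_+\big\|_q^q&\lesssim L(q-1)^{-1}\|f\|_q^q.\label{eq:jumps}
\end{align}
\end{lemma}

\begin{proof}
For $u\in\Z^d$ and $n\ge0$, the translates of $Q_{N_n}$ centered at the
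points of $u+3^n\Z^d$ partition $\Z^d$, and these partitions become
coarser as $n$ increases. Let $\E_n^u$ be the associated conditional
expectations, and put $\E_n^u:=I$ for $n<0$. Thus, for $n\ge0$, we have
$\E_n^uf(x)=\M_{N_n}f(c)$, where $c$ is the center of the cube
containing $x$. If $m\ge n$ and $u$ is uniformly distributed in
$Q_{N_m}$, then $c$ is uniformly distributed in $x+Q_{N_n}$. Therefore
\[
P_n=\frac1{|Q_{N_m}|}\sum_{u\in Q_{N_m}}\E_n^u
\qquad\text{for all }n\le m.
\]
By monotone convergence we may restrict \eqref{eq:doob} and
\eqref{eq:jumps} to finitely many $n$. By convexity it then suffices to
prove them with $\E_n:=\E_n^u$ in place of $P_n$, for a fixed $u$. The
first estimate is now Doob's inequality.

For the second, observe that for all $v,w\ge0$
\begin{equation}\label{eq:convex}
v^q-w^q-qw^{q-1}(v-w)=q\int_w^v(t^{q-1}-w^{q-1})\,dt
\ge\frac{q-1}2(v-2w)_+^q.
\end{equation}
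Indeed, the integral is always nonnegative. For $t\ge2w$ the integrand
is at least $(1-2^{1-q})t^{q-1}\ge\frac{q-1}2t^{q-1}$, and
$v^q-(2w)^q\ge(v-2w)^q$ when $v\ge2w$.

Apply \eqref{eq:convex} with $v=\E_{n-L}f(x)$ and $w=\E_{n+L}f(x)$, and
sum over $x\in\Z^d$. The term $w^{q-1}(v-w)$ contributes nothing,
because on each cube of generation $n+L$ the function $w$ is constant
and $v-w$ has mean zero. Hence
\[
\frac{q-1}2\big\|(\E_{n-L}f-2\E_{n+L}f)_+\big\|_q^q
\le\|\E_{n-L}f\|_q^q-\|\E_{n+L}f\|_q^q.
\]
When summed over $n$, the right-hand side telescopes to at most
$2L\|f\|_q^q$.
\end{proof}

\section{Proof of the level set estimate from Theorem \ref{thm:level}}

Fix $L\in\N$. For $n\ge0$ and $N\in I_n$ define the error operator
\[
R_N:=\M_N(I-P_{n-L})+2(\M_N-I)P_{n+L},
\]
so that
\begin{equation}\label{eq:identity}
\M_N=R_N+2P_{n+L}+\M_N(P_{n-L}-2P_{n+L}).
\end{equation}

\begin{lemma}\label{lem:error}
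For every $f\in\ell^2(\Z^d)$ we have
$\big\|\sup_{N\in\N}|R_Nf|\big\|_2\lesssim3^{-L/4}\|f\|_2$.
\end{lemma}

\begin{proof}
Let $N\in I_n$ and $t:=3^n|\xi|>0$. By \eqref{eq:m}, the multiplier of
$R_N$ at $\xi$ is bounded in modulus by an absolute constant times
\[
\min(1,t^{-1})\min(1,3^{-L}t)+\min(1,t)\min(1,3^{-L}t^{-1})
\le2\min(3^{-L},t,t^{-1}).
\]
Split $f=\sum_{k\in\Z}f_k$, where $\widehat{f_k}$ is the restriction of
$\widehat f$ to $\{3^{-k}\le|\xi|<3^{1-k}\}$. For $j\in\Z$ and
$N\in I_n$, Plancherel's theorem gives
\[
\|R_Nf_{n+j}\|_2\lesssim3^{-\max(L,|j|)}\|f_{n+j}\|_2
\le3^{-(L+|j|)/2}\|f_{n+j}\|_2.
\]
If also $N+1\in I_n$, then
$R_{N+1}-R_N=(\M_{N+1}-\M_N)(I-P_{n-L}+2P_{n+L})$, and so
$\|R_{N+1}-R_N\|_{2\to2}\lesssim3^{-n}$ by
Proposition~\ref{prop:difference}. Thus \eqref{eq:sobolev} with $q=2$
shows that
\[
\big\|\max_{N\in I_n}|R_Nf_{n+j}|\big\|_2^2
\lesssim3^{-(L+|j|)/2}\|f_{n+j}\|_2^2.
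\]
Since $\sum_k\|f_k\|_2^2=\|f\|_2^2$, we conclude that
\[
\big\|\sup_{N\in\N}|R_Nf|\big\|_2
\le\sum_{j\in\Z}\Big(\sum_{n\ge0}\big\|\max_{N\in I_n}|R_Nf_{n+j}|\big\|_2^2\Big)^{1/2}
\lesssim3^{-L/4}\|f\|_2.\qedhere
\]
\end{proof}

Now let $f:=\one_E$ and $1<q\le2$, and put
$g_n:=(P_{n-L}f-2P_{n+L}f)_+$. From \eqref{eq:identity} and the
positivity of $\M_N$ we obtain the pointwise bound
\begin{equation}\label{eq:pointwise}
\M_*f\le\sup_{N\in\N}|R_Nf|+2\sup_{n\ge0}P_nf
+\Big(\sum_{n\ge0}\max_{N\in I_n}(\M_Ng_n)^q\Big)^{1/q}.
\end{equation}
The first term on the right is estimated in $\ell^2(\Z^d)$ by
Lemma~\ref{lem:error}, and the second in $\ell^q(\Z^d)$ by
\eqref{eq:doob}. For the third, \eqref{eq:block} and \eqref{eq:jumps}
give
\[
\sum_{n\ge0}\big\|\max_{N\in I_n}\M_Ng_n\big\|_q^q
\lesssim(q-1)^{-3}\sum_{n\ge0}\|g_n\|_q^q
\lesssim L(q-1)^{-4}|E|.
\]
Wherever $\M_*f>\lambda$, one of the three terms exceeds $\lambda/3$.
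By Chebyshev's inequality,
\[
|\{\M_*\one_E>\lambda\}|
\lesssim\bigl(3^{-L/2}\lambda^{-2}+L(q-1)^{-4}\lambda^{-q}\bigr)|E|.
\]
Choose $L:=\lceil2\log(e/\lambda)\rceil$ and $q:=1+1/L$. Then
$3^{-L/2}\le\lambda$ and $\lambda^{-q}\le e\lambda^{-1}$, so the
right-hand side is $\lesssim L^5\lambda^{-1}|E|$. This proves
Theorem~\ref{thm:level}, and with it Theorem~\ref{thm:maximal}.\qed

\end{document}
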